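\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Problem}{Problem}[section]
\numberwithin{equation}{section}

\def\calF{\mathcal{F}}
\def\calL{\mathcal{L}}
\def\calH{\mathcal{H}}
\def\calP{\mathcal{P}}
\def\R{\mathcal{R}}
\def\Reals{\mathbb{R}}
\def\Sph{\mathbb{S}^{d-1}}
\def\eps{\varepsilon}
\def\leq{\leqslant}
\def\geq{\geqslant}

\title{An elementary proof of stability for the PSWF reconstruction
from the Fourier transform on the ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Isaev and Novikov recover a compactly supported function on $\Reals^d$ from
noisy values of its Fourier transform on a ball, using a truncated expansion in
prolate spheroidal wave functions (PSWFs). We give a short self-contained proof
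of their H\"older-logarithmic error estimate. The original proof imports two
results of PSWF theory: a lower bound for the eigenvalues and a rate of
approximation for Sobolev functions. We obtain both from one inequality for
polynomials, which is proved by integration by parts.
\end{abstract}

\section{Introduction}

For $c>0$, the finite Fourier transform of Slepian, Landau and Pollak is the
operator
\[
  \calF_c[f](y):=\int_{-1}^1 e^{icxy}f(x)\,dx
\]
on $\calL^2([-1,1])$. It has an orthonormal basis of real eigenfunctions
$\psi_0,\psi_1,\ldots$, the \emph{prolate spheroidal wave functions} (PSWFs),
whose eigenvalues are ordered so that $|\mu_0|\geq|\mu_1|\geq\cdots>0$; see
\cite{SP}. No other property of the PSWFs is assumed in this paper. The inverse
$\calF_c^{-1}$, defined on the range of $\calF_c$, has the truncations
\[
  \calF_{n,c}^{-1}[w]:=\sum_{j=0}^n\frac{\psi_j}{\mu_j}
  \int_{-1}^1\psi_j(x)w(x)\,dx .
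\]

In any dimension $d\geq1$, we write $B_\rho:=\{q\in\Reals^d:|q|<\rho\}$ and
\[
  \hat v(p):=\frac1{(2\pi)^d}\int_{\Reals^d}e^{ipq}v(q)\,dq,\qquad
  \|v\|_{\calH^\nu(\Reals^d)}^2:=\int_{\Reals^d}(1+|p|^2)^\nu|\hat v(p)|^2dp .
\]

\begin{Problem}\label{P}
Fix $r,\sigma>0$. A function $v\in\calL^2(\Reals^d)$ is known to be supported
in $B_\sigma$. Recover it from exact or noisy values of $\hat v$ on $B_r$.
\end{Problem}

Isaev and Novikov \cite{IN} solve this problem by combining the PSWFs with the
Radon transform
\[
  \R[v](y,\theta):=\int_{q\theta=y}v(q)\,dq,\qquad y\in\Reals,\ \theta\in\Sph .
\]
As in \cite{IN}, the inverse transform of $u\in\calL^2(\Reals\times\Sph)$ is
defined through the Fourier transform $\hat u(s,\theta)$ of $u$ in its first
variable:
\begin{equation}\label{Rinv}
  \widehat{\R^{-1}[u]}(s\theta):=(2\pi)^{1-d}\,\hat u(s,\theta),
  \qquad s>0,\ \theta\in\Sph .
\end{equation}
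Functions of $y\in[-1,1]$ are extended by zero before $\R^{-1}$ is applied.

\begin{Theorem}[{\cite[Theorem 1.1]{IN}}]\label{T1}
Let $v$ be as in Problem~\ref{P} and $c=r\sigma$. For $x,y\in[-1,1]$ and
$\theta\in\Sph$, put
\[
  g_{r,\theta}(x):=(2\pi/\sigma)^d\,\hat v(rx\theta),\qquad
  f_{r,\sigma}(y,\theta):=\calF_c^{-1}[g_{r,\theta}](y).
\]
Then $v(q)=\R^{-1}[f_{r,\sigma}](q/\sigma)$.
\end{Theorem}

For noisy data, $\calF_c^{-1}$ is replaced by $\calF_{n^*,c}^{-1}$. Given
$\alpha,\delta\in(0,1)$, the truncation level is
\begin{equation}\label{nstar}
  n^*:=\Big\lfloor 3+\tau\frac{ec}4\Big\rfloor,\qquad\text{where }\tau>1
  \text{ solves }\ \tau\log\tau=\frac4{ec}\,\alpha\log\delta^{-1}.
\end{equation}
The noise is measured in the norm
$\|w\|_r:=\big(\int_{B_r}|p|^{1-d}|w(p)|^2dp\big)^{1/2}$.
The main theorem of \cite{IN} is the following.

\begin{Theorem}[{\cite[Theorem 1.4]{IN}}]\label{T2}
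In the setting of Theorem~\ref{T1}, assume that $v\in\calH^\nu(\Reals^d)$,
where $\nu\geq0$, and $\nu>0$ if $d=1$. Let $\alpha,\delta\in(0,1)$, and let
the data $w$ satisfy $\|w-\hat v\|_r\leq\delta N$. Put
\begin{gather*}
  w_{r,\theta}(x):=(2\pi/\sigma)^d\,w(rx\theta),\qquad
  u_{r,\sigma}(y,\theta):=\calF_{n^*,c}^{-1}[w_{r,\theta}](y),\\
  v^\delta(q):=\R^{-1}[u_{r,\sigma}](q/\sigma).
\end{gather*}
If $0<\beta<1-\alpha$ and $0<\mu<\nu+\frac{d-1}2$, then
\begin{equation}\label{main}
  \|v-v^\delta\|_{\calH^{-(d-1)/2}(\Reals^d)}\leq
  \kappa_1N\delta^\beta
  +\kappa_2\|v\|_{\calH^\nu(\Reals^d)}(\log\delta^{-1})^{-\mu},
\end{equation}
with constants $\kappa_1=\kappa_1(c,d,r,\sigma,\alpha,\beta)$ and
$\kappa_2=\kappa_2(c,d,r,\sigma,\alpha,\nu,\mu)$.
\end{Theorem}

Our purpose is to give a simpler proof of Theorem~\ref{T2}. The difficulty is
one-dimensional: one has to bound $|\mu_n|$ from below, and to show that PSWF
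expansions converge at the rate $n^{-\gamma}$ for functions in $\calH^\gamma$.
In \cite{IN}, the first fact is quoted from Bonami and Karoui \cite{BK} and the
second from Wang \cite{Wang}. Both sources work with the Sturm--Liouville
operator that commutes with $\calF_c$, and \cite{BK} requires fine estimates of
its eigenfunctions. The shortest route we know in the literature replaces
\cite{BK} by the eigenvalue bound of Jaming, Karoui and Spektor \cite{JKS}.
That bound rests on the Tur\'an--Nazarov inequality \cite{Nazarov}, and the
rate of convergence still needs a separate theory, as in \cite{Wang} or
\cite{BK2}.

The proof below differs from these in two ways.
\begin{itemize}
\item Both facts follow from one statement, Lemma~\ref{L:key}: a polynomial of
degree less than $m$ is, up to a relative error $\eps$, the image under
$\calF_c$ of a function at most $(Km/\eps)^m$ times larger. We use neither the
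differential operator, nor the Tur\'an--Nazarov inequality, nor interpolation
between Sobolev spaces.
\item We do not track factors of the form $C^n$ in the eigenvalues, because the
strict inequality $\beta<1-\alpha$ absorbs them. The analysis of $n^*$, which
takes three lemmas in \cite{IN}, then reduces to the relation
$n^*\log n^*\sim\alpha\log\delta^{-1}$.
\end{itemize}
In exchange, we do not recover the sharp eigenvalue estimate of \cite{BK} or
the explicit dependence on $c$ in \cite[Theorem 3.1]{IN}. Neither is part of
Theorem~\ref{T2}.

Several ingredients are borrowed. The reduction to dimension one is that of
\cite{IN}. Approximating a polynomial by its product with a flat band-limited
envelope is a construction of Chremmos and Fikioris \cite{CF} from the theory of
superoscillations; see also \cite{SK}. What we add is a bound for the preimage,
uniform in the degree and the accuracy, and its two applications. In the
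language of regularisation theory, Lemma~\ref{L:key} is an approximate source
condition \cite{Hofmann}. The dimension counts below are instances of the
min--max principle, which is applied to $\calF_c$ in \cite{JKS,BJK}.

Section~\ref{S:prelim} contains some standard estimates, with proofs.
Section~\ref{S:1D} deduces the one-dimensional result from Lemma~\ref{L:key},
and Section~\ref{S:multi} derives Theorems~\ref{T1} and~\ref{T2}.
Lemma~\ref{L:key} is proved in Section~\ref{S:key}.

\section{Preliminaries}\label{S:prelim}

From now on, $\|\cdot\|$ is the norm of $\calL^2([-1,1])$, and $\calP_m$ is the
$m$-dimensional space of complex polynomials of degree less than $m$. Taylor's
formula and the bound $m!\geq(m/e)^m$ give
\begin{equation}\label{taylor}
  \Big|e^{it}-\sum_{k<m}\frac{(it)^k}{k!}\Big|\leq\Big(\frac{e|t|}m\Big)^m,
  \qquad t\in\Reals,\ m\geq1 .
\end{equation}

\subsection{Prolate spheroidal wave functions}

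Let $\pi_n$ be the orthogonal projection onto the span of
$\psi_0,\ldots,\psi_n$. Expanding $z\in\calL^2([-1,1])$ in the eigenbasis, we
see that, for $n\geq1$,
\begin{equation}\label{basis}
  \calF_{n,c}^{-1}\calF_c=\pi_n,\qquad
  \|\calF_{n,c}^{-1}[z]\|\leq\frac{\|z\|}{|\mu_n|},\qquad
  \|(I-\pi_{n-1})\calF_c[z]\|\leq|\mu_n|\,\|z\| .
\end{equation}
The range of $\pi_n$ has dimension $n+1$, so it contains a unit vector $f$
orthogonal to $\calP_n$. By \eqref{taylor}, $|\calF_c[f]|\leq\sqrt2\,(ec/n)^n$
on $[-1,1]$. Hence, as in \cite[Section 3]{BJK},
\begin{equation}\label{upper}
  |\mu_n|\leq\|\calF_c[f]\|\leq2(ec/n)^n .
\end{equation}

\subsection{Polynomial approximation}

We need Jackson's inequality in the following form; cf.\
\cite[Section 3]{JKS}.

\begin{Lemma}\label{L:jackson}
If $\gamma>0$, $f\in\calH^\gamma(\Reals)$ and $m\geq1$, then
\[
  \min_{P\in\calP_m}\|f-P\|\leq
  C(\gamma)\,m^{-\gamma}\|f\|_{\calH^\gamma(\Reals)} .
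\]
\end{Lemma}

\begin{proof}
Let $\|f\|_{\calH^\gamma(\Reals)}=1$ and write
$f(y)=\int e^{-isy}\hat f(s)\,ds$. By Plancherel's theorem, the part $|s|>m/6$
has norm at most $\sqrt{2\pi}\,(m/6)^{-\gamma}$. In the remaining part, replace
$e^{-isy}$ by its Taylor polynomial of degree $m-1$. This produces an element of
$\calP_m$, and by \eqref{taylor} the error on $[-1,1]$ is at most
$(e/6)^m\int_{|s|\leq m/6}|\hat f|\leq2^{-m}\sqrt m$.
\end{proof}

\subsection{Radon transform}

Let $v\in\calL^2(\Reals^d)$ be supported in $B_1$. Each function
$\R[v](\cdot,\theta)$ is then square integrable and vanishes outside $[-1,1]$.
Fubini's theorem gives the projection formula
\begin{equation}\label{slice}
  \widehat{\R[v]}(s,\theta)=(2\pi)^{d-1}\hat v(s\theta),\qquad s\in\Reals,
\end{equation}
so that $\R^{-1}[\R[v]]=v$. The next lemma is a version of
\cite[Theorem II.5.1]{Natterer}.

\begin{Lemma}\label{L:radon}
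Let $v$ be as above, $u\in\calL^2(\Reals\times\Sph)$, $\nu\geq0$ and
$\gamma=\nu+\frac{d-1}2$. Then
\begin{align}
  \|\R^{-1}[u]\|_{\calH^{-(d-1)/2}(\Reals^d)}
  &\leq\|u\|_{\calL^2(\Reals\times\Sph)},\label{back}\\
  \int_{\Sph}\|\R[v](\cdot,\theta)\|^2_{\calH^\gamma(\Reals)}\,d\theta
  &\leq C(d,\nu)\,\|v\|^2_{\calH^\nu(\Reals^d)}.\label{forward}
\end{align}
\end{Lemma}

\begin{proof}
Inequality \eqref{back} follows from \eqref{Rinv}, polar coordinates and
Plancherel's theorem, because $s^{d-1}(1+s^2)^{-(d-1)/2}\leq1$. By
\eqref{slice}, the left side of \eqref{forward} equals
\[
  2(2\pi)^{2d-2}\int_{\Reals^d}(1+|p|^2)^\gamma|p|^{1-d}\,|\hat v(p)|^2dp .
\]
For $|p|\geq1$, the weight is at most $2^{(d-1)/2}(1+|p|^2)^\nu$. On $B_1$ the
weight is integrable, and $|\hat v|\leq C(d)\|v\|_{\calH^\nu(\Reals^d)}$ by the
Cauchy--Schwarz inequality, since $v$ is supported in $B_1$.
\end{proof}

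\section{Stability estimates in 1D}\label{S:1D}

Put $K:=100(1+c)^2/c$. We first estimate the error for an arbitrary truncation
level.

\begin{Theorem}\label{T:1D}
For all $\gamma>0$, $f\in\calH^\gamma(\Reals)$, $w\in\calL^2([-1,1])$ and
$n\geq1$,
\[
  \|f-\calF_{n,c}^{-1}[w]\|\leq
  2\big(2K(n+1)\big)^{n+1}\|\calF_c[f]-w\|
  +C(c,\gamma)\,n^{-\gamma}\|f\|_{\calH^\gamma(\Reals)} .
\]
\end{Theorem}

Both terms come from the next lemma, whose proof is given in
Section~\ref{S:key}.

\begin{Lemma}\label{L:key}
For any $m\geq1$, $\eps\in(0,1]$ and $P\in\calP_m$, there is
$z\in\calL^2([-1,1])$ such that
\[
  \|P-\calF_c[z]\|\leq\eps\|P\|
  \qquad\text{and}\qquad
  \|z\|\leq(Km/\eps)^m\|P\| .
\]
\end{Lemma}

\begin{proof}[Proof of Theorem~\ref{T:1D}]
Apply $I-\pi_{n-1}$ to $P=(P-\calF_c[z])+\calF_c[z]$. By Lemma~\ref{L:key} and
\eqref{basis},
\begin{equation}\label{key}
  \|P-\pi_{n-1}P\|\leq\big(\eps+|\mu_n|(Km/\eps)^m\big)\|P\|,
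  \qquad P\in\calP_m .
\end{equation}
We use this inequality twice.

First, take $m=n+1$ and $\eps=\frac12$. Since $\pi_{n-1}$ has rank $n$, it
annihilates some non-zero $P\in\calP_{n+1}$. For this $P$, \eqref{key} gives
\begin{equation}\label{lower}
  |\mu_n|^{-1}\leq2\big(2K(n+1)\big)^{n+1}.
\end{equation}

Second, take $m=\lfloor n/(2\gamma+2)\rfloor$ and $\eps=n^{-\gamma}$, with $n$
large in terms of $c$ and $\gamma$. Then
$(Km/\eps)^m\leq(Kn^{1+\gamma})^m\leq K^nn^{n/2}$, so \eqref{upper} yields
\[
  |\mu_n|(Km/\eps)^m\leq2\big(ecK/\sqrt n\,\big)^n\leq n^{-\gamma}.
\]
Let $P$ be the orthogonal projection of $f$ onto $\calP_m$ in
$\calL^2([-1,1])$, and note that
$\|P\|\leq\|f\|\leq\sqrt{2\pi}\,\|f\|_{\calH^\gamma(\Reals)}$.
By Lemma~\ref{L:jackson} and \eqref{key},
\begin{equation}\label{rate}
  \|f-\pi_nf\|\leq\|f-P\|+\|P-\pi_{n-1}P\|
  \leq C(c,\gamma)\,n^{-\gamma}\|f\|_{\calH^\gamma(\Reals)} .
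\end{equation}
Enlarging the constant covers the finitely many remaining values of $n$.

The theorem now follows from \eqref{basis}, \eqref{lower}, \eqref{rate} and the
identity
\[
  f-\calF_{n,c}^{-1}[w]=\calF_{n,c}^{-1}\big[\calF_c[f]-w\big]+(f-\pi_nf).
  \qedhere
\]
\end{proof}

\begin{Corollary}\label{C:1D}
Let $f,w,\gamma$ be as in Theorem~\ref{T:1D}, and let $n^*$ be given by
\eqref{nstar}. If $0<\beta<1-\alpha$ and $0<\mu<\gamma$, then
\[
  \|f-\calF_{n^*,c}^{-1}[w]\|\leq
  C_1\delta^{\beta-1}\|\calF_c[f]-w\|
  +C_2(\log\delta^{-1})^{-\mu}\|f\|_{\calH^\gamma(\Reals)},
\]
where $C_1=C_1(c,\alpha,\beta)$ and $C_2=C_2(c,\alpha,\gamma,\mu)$.
\end{Corollary}

\begin{proof}
Write $n=n^*$ and $\ell=\log\delta^{-1}$. As $\delta\to0$, \eqref{nstar} shows
that $n\to\infty$ and $n\log n\sim\alpha\ell$. Therefore
\[
  \big(2K(n+1)\big)^{n+1}=\delta^{-\alpha+o(1)}
  \qquad\text{and}\qquad n=\ell^{\,1+o(1)} .
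\]
It follows that $\delta^{1-\beta}(2K(n+1))^{n+1}$ and $\ell^\mu n^{-\gamma}$
tend to zero. Both are also bounded on each interval $\delta_0\leq\delta<1$,
where $\ell$ and $n\geq3$ are bounded. So they are bounded on $(0,1)$, and
Theorem~\ref{T:1D} applies.
\end{proof}

\section{Multidimensional reconstruction}\label{S:multi}

Put $v_\sigma(q):=v(\sigma q)$ and $f_\theta:=\R[v_\sigma](\cdot,\theta)$. The
function $v_\sigma$ is supported in $B_1$, and
$\hat v_\sigma(p)=\sigma^{-d}\hat v(p/\sigma)$. For $d=1$, integration over
$\Sph$ means summation over $\theta=\pm1$.

\subsection{Proof of Theorem \ref{T1}}

By \eqref{slice} and $c=r\sigma$,
\begin{equation}\label{data}
  \calF_c[f_\theta](x)=2\pi\hat f_\theta(cx)
  =(2\pi)^d\,\hat v_\sigma(cx\theta)=g_{r,\theta}(x).
\end{equation}
Thus $f_{r,\sigma}=\R[v_\sigma]$, and so $\R^{-1}[f_{r,\sigma}]=v_\sigma$.
\qed

\subsection{Proof of Theorem \ref{T2}}

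Let $\gamma=\nu+\frac{d-1}2>0$. In polar coordinates, the assumption on $w$
reads
\begin{equation}\label{noise}
  \int_{\Sph}\|g_{r,\theta}-w_{r,\theta}\|^2d\theta
  =\frac2r\Big(\frac{2\pi}\sigma\Big)^{2d}\|w-\hat v\|_r^2
  \leq\frac2r\Big(\frac{2\pi}\sigma\Big)^{2d}\delta^2N^2 .
\end{equation}
By \eqref{data} and Corollary~\ref{C:1D}, for almost every $\theta$,
\[
  \|f_\theta-u_{r,\sigma}(\cdot,\theta)\|\leq
  C_1\delta^{\beta-1}\|g_{r,\theta}-w_{r,\theta}\|
  +C_2(\log\delta^{-1})^{-\mu}\|f_\theta\|_{\calH^\gamma(\Reals)} .
\]
Take the $\calL^2(\Sph)$ norm of both sides. Using \eqref{back} on the left,
and \eqref{noise} and \eqref{forward} on the right, we obtain
\begin{multline*}
  \|v_\sigma-\R^{-1}[u_{r,\sigma}]\|_{\calH^{-(d-1)/2}(\Reals^d)}\\
  \leq C_1\sqrt{2/r}\,(2\pi/\sigma)^dN\delta^\beta
  +C_2\sqrt{C(d,\nu)}\,\|v_\sigma\|_{\calH^\nu(\Reals^d)}
  (\log\delta^{-1})^{-\mu}.
\end{multline*}
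The function on the left is $(v-v^\delta)(\sigma\,\cdot)$. Since
$(1+\sigma^2|p|^2)/(1+|p|^2)$ lies between $1$ and $\sigma^2$, dilation by
$\sigma$ changes an $\calH^\eta(\Reals^d)$ norm by at most a factor depending
on $\sigma$, $d$ and $\eta$. This proves \eqref{main}, with the stated
dependence of $\kappa_1$ and $\kappa_2$. \qed

\section{Proof of Lemma \ref{L:key}}\label{S:key}

Let $b_j(x):=(1-x^2)^j$, and let $|Q|_1$ be the sum of the moduli of the
coefficients of a polynomial $Q$. We have $|b_j|_1=2^j$. For $l\leq2j$,
differentiating $x^l$ a total of $k$ times produces the factor
$k!\binom lk\leq k!\,4^j$. Hence
\begin{equation}\label{coef}
  |b_j^{(k)}|_1\leq8^jk! .
\end{equation}
In particular, the Legendre polynomials $L_j=(-1)^jb_j^{(j)}/(2^jj!)$ satisfy
$|L_j|_1\leq4^j$. Expanding $P(y)=\sum_{k<m}a_ky^k$ in the orthonormal system
$(j+\frac12)^{1/2}L_j$, we get
\begin{equation}\label{Pcoef}
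  \sum_{k<m}|a_k|\leq\|P\|\sum_{j<m}(j+\tfrac12)^{1/2}\,4^j\leq8^m\|P\| .
\end{equation}

Put $h:=\eps/(1+c)<1$. Let $\varphi$ be the probability density that is
proportional to $b_m(x/h)$ on $[-h,h]$ and vanishes elsewhere. It belongs to
$C^{m-1}(\Reals)$. We define
\[
  z:=\sum_{k<m}a_k\,(i/c)^k\varphi^{(k)} .
\]
Integration by parts gives $\calF_c[z]=P\cdot\calF_c[\varphi]$. For $|y|\leq1$,
\[
  |1-\calF_c[\varphi](y)|\leq\int_{-h}^h|1-e^{icxy}|\,\varphi(x)\,dx
  \leq ch\leq\eps ,
\]
which proves that $\|P-\calF_c[z]\|\leq\eps\|P\|$.

Finally, $\int_{-1}^1b_m\geq\int_{-1}^1(1-|x|)^mdx=2/(m+1)\geq1/m$. So
\eqref{coef} shows that, for $k<m$,
\[
  \max|\varphi^{(k)}|\leq m\,8^mk!\,h^{-k-1}\leq(8m/h)^m .
\]
Together with \eqref{Pcoef} and $c^{-k}\leq(1+1/c)^m$, this yields
\[
  \|z\|\leq\sqrt2\,\Big(\frac{64(1+1/c)\,m}h\Big)^m\|P\|
  \leq\Big(\frac{Km}\eps\Big)^m\|P\| .
\]
The lemma is proved. \qed

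\end{document}
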